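\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hp}{\widehat p}
\newcommand{\eps}{\varepsilon}

\title{Toroidal and poloidal curl extremals at every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mederski proved that the toroidal and poloidal sharp constants of the
Sobolev--curl inequality on $\R^3$ agree at $p=3/2$, and asked which is
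smaller at other exponents. We answer this for all $1<p<3$: the toroidal
constant is strictly smaller for $p>3/2$, and the poloidal constant is
strictly smaller for $p<3/2$. For $6/5\le p\le2$ the smaller constant is
sharp among all axisymmetric fields, and we classify the axisymmetric
extremals at $p=6/5$, $3/2$ and $2$. At $p=3/2$ we also remove the radial
hypothesis from the convergence theorem for the gauge-canonical inverse
iteration. The iteration converges geometrically from every one-signed
toroidal field, and from every toroidal field whose quotient is below
$\sqrt2$ times the toroidal constant. The factor $\sqrt2$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

The curl of a vector field determines the field only up to a gradient, so a
Sobolev inequality for the curl involves a choice of gauge. Let $1<p<3$ and
$p^*=3p/(3-p)$. For $u\in L^{p^*}(\R^3;\R^3)$, let $\Gamma(u)$ be the field of
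least $L^{p^*}$ norm with the same curl as $u$. We call $u$
\emph{gauge-minimal} if $\Gamma(u)=u$. When $0\ne\curl u\in L^p$, put
\[
 Q_p(u)=\frac{\|\curl u\|_p^p}{\|\Gamma(u)\|_{p^*}^p},
 \qquad S_p=\inf_u Q_p(u).
\]
The infimum is positive and attained. This is due to Mederski and Szulkin
\cite{MS21} for $p=2$, to Frank and Loss \cite{FL} for the conformal exponent
$p=3/2$, and to Mederski and Szulkin \cite{MS25} in general.

In cylindrical coordinates $(\rho,\theta,z)$, the \emph{toroidal} class $\T$
and the \emph{poloidal} class $\Sc$ consist of the fields in $L^{p^*}$, with
curl in $L^p$, of the respective forms
\[
 A(\psi)=\rho^{-1}\psi(\rho,z)e_\theta,
 \qquad U=b(\rho,z)e_\rho+c(\rho,z)e_3 .
\]
Their direct sum $\Oc$ is the class of all axisymmetric fields. We write
$S_p^{\T}$, $S_p^{\Sc}$ and $S_p^{\Oc}$ for the infima of $Q_p$ over these
classes.

At $p=3/2$, Wang and Zhang \cite{WZ} and Bieganowski and Mederski \cite{BM}
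showed that the Loss--Yau field is not a minimizer. Mederski
\cite[Theorem~1.1]{M} then proved that $S_{3/2}^{\T}=S_{3/2}^{\Sc}$ and
identified the extremals $A_*\in\T$ and $U_*\in\Sc$ through a scalar problem
on the hyperbolic plane $\Hh^2$. He also showed that an inverse iteration
converges to them from one-signed, hyperbolically radial profiles. He asked
how the two constants are ordered for $p\ne3/2$ \cite[Question~9.2]{M}, and
for the rate and the basin of the iteration \cite[Question~9.3]{M}. This
paper addresses both questions.

\subsection{Two strategies}

The duality of \cite{M} turns the first question into a comparison of two
toroidal problems, at exponents on opposite sides of $3/2$. Neither is
invariant under hyperbolic rotations, and their constants merge as
$p\to3/2$. We prove a symmetrization inequality for a gradient with a drift
term, which loses nothing in this limit. It places two Hardy operators
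between the two constants, and their kernels can be compared pointwise. For
$p\ge15/8$, a weighted isoperimetric inequality and one test field suffice.

For the second question, the difficulty is that nonradial iterates might
drift to infinity or split into several copies of the extremal. We prove a
one-sided \L ojasiewicz inequality near every such configuration, by comparing
with the pointwise maximum of the copies. It forces the iterates to be a
Cauchy sequence.

\subsection{Main results}

Let $\phi_2$ be the positive $H^1$ solution of
\begin{equation}\label{eq:MS}
 -\Delta_{\Hh}\phi+\tfrac34\phi=\phi^5\qquad\text{in }\Hh^2
\end{equation}
centred at $(\rho,z)=(1,0)$, and put $A_2=\rho^{-1/2}\phi_2e_\theta$. By
Mancini and Sandeep \cite{ManS}, such a solution exists, is radial, and is
unique up to hyperbolic isometries.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
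\item \textup{(Ordering of the sharp constants.)}
\[
 S_p^{\Sc}<S_p^{\T}\quad\text{for }1<p<\tfrac32,
 \qquad
 S_p^{\T}<S_p^{\Sc}\quad\text{for }\tfrac32<p<3 .
\]
\item \textup{(Axisymmetric fields.)} If $6/5\le p\le2$, then
$S_p^{\Oc}=\min\{S_p^{\T},S_p^{\Sc}\}$. Every gauge-minimal extremal of
$S_p^{\Oc}$ is toroidal if $p>3/2$ and poloidal if $p<3/2$.
\item \textup{(Classification.)} Up to nonzero factors, dilations and axial
translations, the gauge-minimal extremals of $S_p^{\Oc}$ are $A_2$ for $p=2$,
$\curl A_2$ for $p=6/5$, and $A_*$ and $U_*$ for $p=3/2$.
\end{enumerate}
\end{theorem}

Thus the equality found in \cite{M} characterizes the conformal exponent. At
$p=2$ the proof gives $S_2^{\T}<19.9$ and $S_2^{\Sc}>22.7$. Part (a) has an
immediate consequence for the unrestricted problem.

\begin{corollary}
No poloidal field attains $S_p$ when $p>3/2$, and no toroidal field attains
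$S_p$ when $p<3/2$.
\end{corollary}

Now take $p=3/2$ and $Q=Q_{3/2}$. Following \cite{M}, let $I(u)$ be the
gauge-minimal field with curl $|\Gamma(u)|\Gamma(u)$. Write
$\|u\|_{\rm curl}=\|u\|_3+\|\curl u\|_{3/2}$ and
$T_{\lambda,z_0}u(x)=\lambda u(\lambda(x-z_0e_3))$.

\begin{theorem}\label{thm:iteration}
Let $u_0=A(\psi)\in\T\setminus\{0\}$, $u_{n+1}=I(u_n)$ and
$v_n=u_n/\|u_n\|_3$. Suppose that $\psi$ has one sign, or that
$Q(u_0)<\sqrt2\,S_{3/2}^{\T}$. Then there are $\sigma\in\{\pm1\}$,
$\lambda>0$, $z_0\in\R$, $C>0$ and $\vartheta\in(0,1)$, depending on $u_0$,
such that $0\le Q(u_n)-S_{3/2}^{\T}\le C\vartheta^n$ and
\[
 \Bigl\|v_{2k}-\sigma\frac{T_{\lambda,z_0}A_*}{\|A_*\|_3}\Bigr\|_{\rm curl}
 +\Bigl\|v_{2k+1}-\sigma\frac{T_{\lambda,z_0}U_*}{\|U_*\|_3}\Bigr\|_{\rm curl}
 \le C\vartheta^k .
\]
The factor $\sqrt2$ cannot be increased.
\end{theorem}

Consequently a toroidal field is attracted to an extremal two-cycle exactly
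when one of its iterates has quotient below $\sqrt2\,S_{3/2}^{\T}$.

\subsection{Notation and organization}

We identify $\Hh^2$ with $\{\rho>0\}$, with metric
$\rho^{-2}(\mathrm d\rho^2+\mathrm dz^2)$, gradient $\nabla_{\Hh}$ and area
element $\mathrm dV$. In polar coordinates $(t,\varphi)$ about $O=(1,0)$,
\begin{equation}\label{eq:poisson}
 \frac1\rho=\cosh t-\sinh t\cos\varphi=\frac{|1-re^{i\varphi}|^2}{1-r^2},
 \qquad r=\tanh\frac t2 .
\end{equation}
Section~\ref{sec:frame} recalls the results we use.
Sections~\ref{sec:drift}--\ref{sec:proof} prove Theorem~\ref{thm:main}, and
Sections~\ref{sec:loj}--\ref{sec:iter} prove Theorem~\ref{thm:iteration}.
Section~\ref{sec:open} states what is left undecided.

\section{Variational framework}\label{sec:frame}

We use the following facts.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item $S_p^{\T}$ and $S_p^{\Sc}$ are attained \cite[Theorem~1.4]{MS25}.
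\item With $\hp=(p^*)'=3p/(4p-3)$, one has
$(S_p^{\Sc})^{1/p}=(S_{\hp}^{\T})^{1/\hp}$. The map
$\mathfrak D_p(u)=|\curl u|^{p-2}\curl u$ sends gauge-minimal extremals of
either class, normalized to solve the Euler--Lagrange equation, to those of
the other class at $\hp$. Its inverse is $\mathfrak D_{\hp}$
\cite[Theorems~2.1 and~2.2]{M}.
\item Every nonzero nonnegative solution in $W^{1,3/2}(\Hh^2)$ of
$-\diver(|\nabla_{\Hh}\psi|^{-1/2}\nabla_{\Hh}\psi)=\psi^2$ is an isometric
image of one decreasing radial function $\psi_*(t)$. It is $C^1$, smooth for
$t>0$, and $\psi_*\asymp-\psi_*'\asymp e^{-2t}$ at infinity
\cite[Theorem~1.1]{DS}, \cite[Theorem~3.2]{M}.
\item At $p=3/2$, the gauge-minimal extremals in $\T$ and $\Sc$ are the
nonzero multiples of $T_{\lambda,z_0}A_*$ and $T_{\lambda,z_0}U_*$, where
$A_*=A(\psi_*)$ and $U_*=\mathfrak D_{3/2}(A_*)$. Both fields are continuous.
On the axis $A_*$ vanishes and $U_*$ does not
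\cite[Theorem~1.1 and Section~5]{M}.
\end{enumerate}

By uniqueness, $\Gamma$ commutes with rotations and reflections, so it
preserves $\T$ and $\Sc$. A toroidal field satisfies
$\diver(|A|^{p^*-2}A)=0$ and is therefore gauge-minimal. The fields $A(\psi)$
with $\psi\in C_c^\infty(\Hh^2)$ are dense in $\T$. Indeed, one cuts off at
infinity and mollifies, as in \cite[Proposition~4.1]{M}. The resulting field
is $O(\rho)$, so a further cutoff at distance $\eps$ from the axis changes its
curl by a bounded field on a set of volume $O(\eps^2)$. Integration in
$\theta$ gives
\begin{equation}\label{eq:reduction}
\begin{aligned}
 \|A(\psi)\|_{p^*}^{p^*}&=2\pi\int_{\Hh^2}\rho^{3-p^*}|\psi|^{p^*}\dd V,\\
 \|\curl A(\psi)\|_p^p&=2\pi\int_{\Hh^2}\rho^{3-2p}|\nabla_{\Hh}\psi|^p\dd V .
\end{aligned}
\end{equation}

Define
\[
 C(p)=(4\pi^2)^{1/3}(S_p^{\T})^{-1/p}
 =(4\pi^2)^{1/3}\sup_{0\ne A\in\T}\frac{\|A\|_{p^*}}{\|\curl A\|_p}.
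\]
By (F2), Theorem~\ref{thm:main}(a) is equivalent to
\begin{equation}\label{eq:goal}
 C(\hp)<C(p)\qquad\text{for }\tfrac32<p<3 .
\end{equation}
In the next two sections we parametrize this range by $s\in(0,1)$:
\[
 p=\frac3{2-s},\qquad q:=p^*=\frac3{1-s},\qquad
 \hp=q'=\frac3{2+s},\qquad \hp^{\,*}=p'=\frac3{1+s}.
\]

\section{Hyperbolic symmetrization with a drift}\label{sec:drift}

In this section $0<s\le2/5$, so that $\hp\ge5/4$. For $0<\tau<r<1$ and
$\alpha>0$ put
\begin{gather*}
 K(\tau,r)=2^{1/3}\,\frac{\tau^{1/q}(1-r^2)^{1/p'}}{(1-\tau^2)^{1/q'}r^{1/p}},
 \qquad F(r)=1+\tfrac54r,\\
 H_\alpha(r)=\Bigl(\frac1{2\pi}\int_0^{2\pi}|1-re^{i\varphi}|^{2\alpha}
 \dd\varphi\Bigr)^{1/\alpha}.
\end{gather*}
Call $(f,g)$ \emph{admissible} if $f,g\ge0$, $\|f\|_{L^{q'}(0,1)}\le1$ and
$\|g\|_{L^p(0,1)}\le1$.

\subsection{A lower bound at the larger exponent}

\begin{lemma}\label{lem:lower}
For every admissible pair,
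\[
 C(p)\ge\iint_{\tau<r}K(\tau,r)
 \Bigl(\frac{H_{qs}(\tau)}{H_{ps}(r)}\Bigr)^sf(\tau)g(r)\dd\tau\dd r .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $g$ is bounded and compactly
supported in $(0,1)$. In the coordinate $r=\tanh(t/2)$ we have
$\mathrm dV=\omega(r)\dd r\dd\varphi$ with $\omega=4r(1-r^2)^{-2}$. Define a
radial profile by $\psi(1)=0$ and
\[
 -\tfrac12(1-r^2)^{1-s}H_{ps}(r)^s\omega(r)^{1/p}\psi'(r)=g(r).
\]
The weights in \eqref{eq:reduction} are $\rho^{-qs}$ and $\rho^{-ps}$. Hence
\eqref{eq:poisson} gives $\|\curl A(\psi)\|_p=(4\pi^2)^{1/p}\|g\|_p$ and
\[
 \|A(\psi)\|_q=(4\pi^2)^{1/q}
 \bigl\|(1-\tau^2)^{-s}H_{qs}^s\,\omega^{1/q}\psi\bigr\|_{L^q(0,1)} .
\]
Pair the last function with $f$ and insert $\psi(\tau)=-\int_\tau^1\psi'$.
The kernel is the stated one, because $s+2/q=1/q'$ and $s-1+2/p=1/p'$.
\end{proof}

\subsection{An upper bound at the smaller exponent}

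Let $\mathbf e=\nabla_{\Hh}\log\rho$. This is a unit field with hyperbolic
divergence $-1$. For $\phi=\rho^s\psi$, formula \eqref{eq:reduction} at the
exponent $\hp$ reads
\begin{equation}\label{eq:drift}
 \|A(\psi)\|_{p'}^{p'}=2\pi\int|\phi|^{p'}\dd V,\qquad
 \|\curl A(\psi)\|_{\hp}^{\hp}
 =2\pi\int|\nabla_{\Hh}\phi-s\phi\mathbf e|^{\hp}\dd V .
\end{equation}
To symmetrize the last integral we need an algebraic fact.

\begin{lemma}\label{lem:algebra}
Let $0<r<1$, $h=1/F(r)$ and $k\ge0$. There are $0<y_+\le1\le y_-$ with
\[
 y_++ry_-=1+r,\qquad \tfrac15y_\pm^5\pm ky_\pm\le\tfrac15+hk .
\]
\end{lemma}

\begin{proof}
Let $\gamma=5/4$ and $\Sigma(y)=1+y+y^2+y^3+y^4$. For $x\in[0,1)$ put
\[
 X=1-x,\qquad Y=hx,\qquad y_+=X+Y,\qquad y_-=1+\gamma Y .
\]
The linear relation holds because $h(1+\gamma r)=1$. By continuity we can
choose $x$ with $5k=x\Sigma(y_+)/X$. Since $1-y_+=(1-h)x$ and
$y_+-h=(1-h)X$, the inequality for $y_+$ is then an equality. The inequality
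for $y_-$ follows from $\gamma hX\Sigma(y_-)\le(y_-+h)\Sigma(y_+)$. Now
$y_-+h\ge h(1+y_-)$ and $\Sigma(y)/(1+y)=y+y^3+(1+y)^{-1}$. So it suffices to
show
\[
 \gamma X\bigl(\tfrac52+4\gamma Y+3\gamma^2Y^2+\gamma^3Y^3\bigr)
 \le\Sigma(X+Y).
\]
Comparing the coefficients of the powers of $Y$, we need
\begin{align*}
 \tfrac{25}8X&\le\Sigma(X),&
 \tfrac{25}4X&\le1+2X+3X^2+4X^3,\\
 \tfrac{375}{64}X&\le1+3X+6X^2,&
 \tfrac{625}{256}X&\le1+4X .
\end{align*}
The last is clear. The others follow from the arithmetic--geometric mean
inequalities $\frac12+aX^2\ge\sqrt{2a}\,X$ and
$\frac12+bX^3\ge3(b/16)^{1/3}X$. They bound the three right-hand sides from
below by $3.6X$, $6.3X$ and $6.4X$.
\end{proof}

\begin{proposition}[Symmetrization]\label{prop:PS}
Let $\phi\in C_c^\infty(\Hh^2)$, let $\phi^*(t)$ be the radial nonincreasing
rearrangement of $|\phi|$, and put
\[
 G_*(t)=\Bigl(-(\phi^*)'(t)-\frac{s\,\phi^*(t)}{F(e^{-t})}\Bigr)_+ .
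\]
Then
$\displaystyle 2\pi\int_0^\infty G_*^{\hp}\sinh t\dd t
 \le\int_{\Hh^2}|\nabla_{\Hh}\phi-s\phi\mathbf e|^{\hp}\dd V$.
\end{proposition}

\begin{proof}
Replace $\phi$ by $|\phi|$, and write
$G=|\nabla_{\Hh}\phi-s\phi\mathbf e|$. The function $\phi^*$ is Lipschitz. By
Sard's theorem, $(\phi^*)'=0$, and hence $G_*=0$, at almost every $t$ for
which $a=\phi^*(t)$ is not a positive regular value of $\phi$.

Suppose that $a$ is such a value. The set $E=\{\phi>a\}$ has area
$|E|=2\pi(\cosh t-1)$, so by the hyperbolic isoperimetric inequality its
perimeter satisfies $P\ge2\pi\sinh t$. With the inner normal $\nu$, the
divergence theorem gives $\int_{\partial E}\mathbf e\cdot\nu=|E|$. Let
$\mu=\int_{\partial E}|\nabla_{\Hh}\phi|^{-1}$, so that
$-(\phi^*)'(t)=2\pi\sinh t/\mu$. Let $\mathbb E$ denote the average over
$\partial E$ with density $(\mu|\nabla_{\Hh}\phi|)^{-1}$.

Take any $N>(\mathbb E\,G^{5/4})^{4/5}$. Apply Lemma~\ref{lem:algebra} with
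$r=e^{-t}$ and $k=sa/N$, and define on $\partial E$
\[
 y=R\nu-d\,\mathbf e,\qquad R=\tfrac12(y_-+y_+),\qquad d=\tfrac12(y_--y_+).
\]
Both $|y|^2$ and $y\cdot\mathbf e$ are affine in $\nu\cdot\mathbf e$. Hence
$\frac15|y|^5+k\,y\cdot\mathbf e$ is convex in $\nu\cdot\mathbf e\in[-1,1]$.
Its endpoint values are $\frac15y_\pm^5\pm ky_\pm$, so it is at most
$\frac15+hk$. By Young's inequality,
\[
 \frac{y\cdot\nabla_{\Hh}\phi}N
 \le\frac45\Bigl(\frac GN\Bigr)^{5/4}+\frac{|y|^5}5+k\,y\cdot\mathbf e
 \le\frac45\Bigl(\frac GN\Bigr)^{5/4}+\frac15+hk .
\]
Averaging gives $(RP-d|E|)/\mu\le N+hsa$. On the other hand,
\[
 RP-d|E|\ge2\pi\sinh t\Bigl(R-d\,\frac{1-r}{1+r}\Bigr)
 =2\pi\sinh t\,\frac{y_++ry_-}{1+r}=2\pi\sinh t .
\]
Thus $G_*(t)\le(\mathbb E\,G^{5/4})^{4/5}\le(\mathbb E\,G^{\hp})^{1/\hp}$.
The coarea formula, with $\mu\,|\mathrm da|=2\pi\sinh t\dd t$, finishes the
proof.
\end{proof}

\begin{lemma}\label{lem:upper}
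There is an admissible pair such that
\[
 C(\hp)\le\iint_{\tau<r}K(\tau,r)
 \Bigl(\frac{F(\tau)}{F(r)}\Bigr)^sf(\tau)g(r)\dd\tau\dd r .
\]
\end{lemma}

\begin{proof}
The derivative of $\log(e^t+\frac54)$ is $1/F(e^{-t})$. So in
Proposition~\ref{prop:PS},
\begin{equation}\label{eq:hardy}
 \phi^*(t)\le\int_t^\infty
 \Bigl(\frac{e^{t'}+\frac54}{e^t+\frac54}\Bigr)^sG_*(t')\dd t' .
\end{equation}
Approximate an extremal for $C(\hp)$ by smooth compactly supported profiles.
The rearrangements converge in $L^{p'}(\sinh t\dd t)$, and along a
subsequence the functions $G_*$ converge weakly in $L^{\hp}(\sinh t\dd t)$.
For fixed $t>0$ the right side of \eqref{eq:hardy} is a bounded functional on
the latter space, since $sq+1-q=-2$. By \eqref{eq:drift} and
Proposition~\ref{prop:PS}, after normalization the limits satisfy
\eqref{eq:hardy} almost everywhere, with $\|G_*\|_{\hp}\le1$ and
$\|\phi^*\|_{p'}=C(\hp)$.

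Now substitute $r=e^{-t}$ and $\tau=e^{-t'}$. The measure $\sinh t\dd t$
becomes $w(r)\dd r$ with $w=(1-r^2)/(2r^2)$. Take $f=G_*w^{1/q'}$, and choose
$g\ge0$ of unit $L^p$ norm with $\int g\,\phi^*w^{1/p'}\dd r=C(\hp)$. The
claim follows from \eqref{eq:hardy} and the identity
\[
 w(r)^{1/p'}w(\tau)^{-1/q'}\tau^{-1}(r/\tau)^s=K(\tau,r).\qedhere
\]
\end{proof}

\subsection{Comparison of the kernels}

\begin{lemma}\label{lem:means}
For $0<\tau<r<1$ one has $H_{ps}(r)/F(r)<H_{qs}(\tau)/F(\tau)$.
\end{lemma}

\begin{proof}
Put $\beta=qs\le2$ and $\alpha=ps=3\beta/(6+\beta)\le3/4$. By Parseval's
identity, $H_\alpha(r)^\alpha=\sum_{j\ge0}\binom\alpha j^2r^{2j}$. So
$H_\alpha$ is convex, and the maximum of $H_\alpha/F$ on $[\tau,1]$ is taken
at an endpoint. Since $H_\alpha(\tau)<H_\beta(\tau)$ by H\"older's
inequality, it remains to prove
\begin{equation}\label{eq:endpoint}
 H_\alpha(1)^2<\frac{81\,H_\beta(\tau)^2}{(4+5\tau)^2}.
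\end{equation}

We have
\[
 H_\alpha(1)^\alpha=\binom{2\alpha}{\alpha}
 =\prod_{j\ge1}\Bigl(1+\frac{\alpha^2}{j(j+2\alpha)}\Bigr).
\]
Hence $H_\alpha(1)^2\le e^{\eta(2\alpha)}$, where
$\eta(x)=\sum_{j\ge1}(j^{-1}-x_j^{-1})$ and $x_j=j+x$. The function $e^\eta$
is convex, because the trapezoidal rule gives
\[
 (\eta')^2=\sum_jx_j^{-2}\Bigl(x_j^{-2}+2\sum_{i>j}x_i^{-2}\Bigr)
 \ge2\sum_jx_j^{-3}=-\eta'' .
\]
As $e^{\eta(0)}=1$ and $e^{\eta(3/2)}=e^{8/3}/4<3.6$, we get
$H_\alpha(1)^2\le1+\frac72\alpha$.

Next, $H_\beta(\tau)^2\ge(1+\beta^2\tau^2)^{2/\beta}\ge1+2\beta\tau^2$. The
minimum of $81(1+2\beta\tau^2)/(4+5\tau)^2$ on $[0,1]$ is taken at
$\tau=\min\{1,5/(8\beta)\}$. If $\beta\le5/8$, it equals
$1+2\beta>1+4\alpha$. If $5/8\le\beta\le2$, it equals
$162\beta/(32\beta+25)$. This exceeds $1+\frac72\alpha$ exactly when
$412\beta^2-985\beta+300<0$. That inequality holds at $\beta=5/8$ and
$\beta=2$, and hence between them. This proves \eqref{eq:endpoint}.
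\end{proof}

\section{A weighted isoperimetric inequality}\label{sec:iso}

In this section $2/5\le s<1$. Put
\[
 \kappa=\tfrac65\quad\text{for }s\le\tfrac12,\qquad
 \kappa=e^{-(2s-1)/5}\quad\text{for }s>\tfrac12,\qquad
 \mathcal I=\frac{27\pi\kappa}{4(1+s)} .
\]
With $\zeta=\rho^{1/(1+s)}$ and Euclidean length and area, define
\[
 \mathcal P(E)=\int_{\partial E}\zeta^{s-1},\qquad
 \mathcal V(E)=\int_E\zeta^{s-2}=\int_E\rho^{1-p'} .
\]
Isoperimetric problems with two power weights are studied in \cite{ABCMP} for
nonnegative perimeter exponents. Here the exponent is negative, and we use a
direct calibration.

\begin{lemma}\label{lem:iso}
Every smooth open $E\Subset\{\rho>0\}$ satisfies
$\mathcal P(E)^3\ge\mathcal I\,\mathcal V(E)^2$.
\end{lemma}

\begin{proof}
By subadditivity of $v\mapsto v^{2/3}$ we may assume that $E$ is connected.
Let $(\zeta_0,\zeta_1)$ be the range of $\zeta$ on $E$. Put $\eps_0=5/6$ if
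$s\le1/2$ and $\eps_0=1$ otherwise, and set
\[
 \eps=\min\Bigl\{\eps_0,\frac{\zeta_1-\zeta_0}{\zeta_1+\zeta_0}\Bigr\},\qquad
 c=\frac{\zeta_1}{1+\eps},\qquad
 y=\max\Bigl\{-1,\frac{\zeta-c}{\eps c}\Bigr\}.
\]
On $E$ we have $|y|\le1$, and $y$ takes every value in $(-1,1)$. We claim that
almost everywhere on $E$,
\[
 \partial_\rho(\zeta^{s-1}y)=\frac{\zeta y_\zeta-(1-s)y}{(1+s)\zeta^2}
 \ge\lambda\zeta^{s-2},\qquad \lambda=\frac1{(1+s)\eps c^s}.
\]
Where $y>-1$, this is the inequality $s\zeta+(1-s)c\ge\zeta^sc^{1-s}$. The
value $y=-1$ occurs in $E$ only if $s\le1/2$, $\eps=5/6$ and $\zeta\le c/6$.
There the claim follows from $\frac56(1-s)\ge6^{-s}$. This holds at $s=2/5$
and $s=1/2$, and by convexity between them.

Let $n$ be the outer normal. Multiply $1\ge yn_\rho+\sqrt{1-y^2}\,|n_z|$ by
$\zeta^{s-1}$ and integrate over $\partial E$. Each line $\rho=\mathrm{const}$
that meets $E$ meets $\partial E$ at least twice. Therefore
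\[
 \mathcal P\ge\lambda\mathcal V+L,\qquad L=\pi(1+s)\eps c^{2s}M,\qquad
 M=\frac2\pi\int_{-1}^1(1+\eps y)^{2s-1}\sqrt{1-y^2}\dd y .
\]
By the arithmetic--geometric mean inequality,
\[
 \mathcal P^3\ge\frac{27}4L\lambda^2\mathcal V^2
 =\frac{27\pi}{4(1+s)}\,\frac M\eps\,\mathcal V^2 .
\]
If $s\le1/2$, Jensen's inequality gives $M\ge1$. If $s>1/2$, it gives
\[
 \frac{\log M}{2s-1}\ge\frac1\pi\int_{-1}^1\log(1-\eps^2y^2)\sqrt{1-y^2}\dd y
 \ge\frac12-\log2>-\frac15,
\]
where $\frac12-\log2$ is the value of the integral expression at $\eps=1$. In
both cases $M/\eps\ge\kappa$.
\end{proof}

\begin{lemma}\label{lem:upper2}
$\displaystyle C(\hp)^3\le\frac{64}{27\pi\kappa}
\Bigl(\frac{1-s}{1+s}\Bigr)^{1-s}$.
\end{lemma}

\begin{proof}
We follow the classical route from isoperimetric to Sobolev inequalities
\cite{Maz,Tal}. Let $\psi\in C_c^\infty(\Hh^2)$ and $E_a=\{|\psi|>a\}$. Let
$w$ be the radial nonincreasing function on $\R^3$ with
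$|\{w>a\}|=2\pi\mathcal V(E_a)$. Then $\|w\|_{p'}=\|A(\psi)\|_{p'}$. At
regular values, H\"older's inequality gives
\[
 \mathcal P(E_a)\le
 \Bigl(\int_{\partial E_a}\rho^{1-\hp}|\nabla\psi|^{\hp-1}\Bigr)^{1/\hp}
 \Bigl(-\frac{\mathrm d}{\mathrm da}\mathcal V(E_a)\Bigr)^{1/q}.
\]
By Lemma~\ref{lem:iso}, $2\pi\mathcal P(E_a)$ is at least
$(\mathcal I/18)^{1/3}$ times the area of the sphere $\partial\{w>a\}$. Since
$\nabla\psi$ is bounded, this also shows that $w$ is Lipschitz. For $w$ the
corresponding H\"older inequality is an equality. So the coarea formula gives
$\|\curl A(\psi)\|_{\hp}\ge(\mathcal I/18)^{1/3}\|\nabla w\|_{\hp}$.

In our parametrization, the sharp Sobolev inequality \cite{Tal} reads
\[
 \|w\|_{p'}^3\le\frac1{18\pi}\Bigl(\frac{1-s}{1+s}\Bigr)^{1-s}
 \frac{\sin\pi s}{\pi s(1-s^2)}\,\|\nabla w\|_{\hp}^3 .
\]
Combine the two estimates and use $\sin\pi s\le4s(1-s)$.
\end{proof}

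\begin{lemma}\label{lem:lower2}
Let $D=\frac{11}6-2\log2$. Put $B=D^{3/2}2^{s-1/2}$ for $s\le1/2$ and
$B=D^{3-3s}(5/6)^{2s-1}$ for $s\ge1/2$. Then
\[
 C(p)^3\ge\frac1B\Bigl(\frac{(1-s)^2}{(4-s)(5-2s)}\Bigr)^{1-s}.
\]
\end{lemma}

\begin{proof}
Put $x=\tanh t$ and $\psi=(1-x)\sqrt{1-x^2}$, so that
\[
 b:=|\psi_x|=(1+2x)\sqrt{\frac{1-x}{1+x}} .
\]
Let $m_\alpha(x)$ be the mean of $(1-x\cos\varphi)^\alpha$ over $\varphi$. We
test with $(\psi-\delta)_+$ and let $\delta\to0$. By \eqref{eq:poisson} and
\eqref{eq:reduction},
\[
 C(p)\ge\Bigl(\int_0^1m_{q-3}(1-x)^qx\dd x\Bigr)^{1/q}
 \Bigl(\int_0^1m_{2p-3}\,b^px\dd x\Bigr)^{-1/p}.
\]
Since $q\ge5$, we have $m_{q-3}\ge1$. So the first integral is at least
\[
 \frac1{(q+1)(q+2)}=\frac{(1-s)^2}{(4-s)(5-2s)} .
\]

It remains to bound the second integral by $B^{p/3}$. From
$b^2x=-4x^3+4x^2-x+2-2/(1+x)$ we get
\[
 \int_0^1b^2x\dd x=D,\qquad
 \int_0^1\bigl(1+\tfrac32x^2\bigr)b^2x\dd x
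 =\frac{499}{120}-5\log2<\frac{25}{36}.
\]
If $p\le2$, then $m_{2p-3}\le1$, and H\"older's inequality gives the bound. If
$p\ge2$, then
$m_{2p-3}\le m_1^{3-p}m_3^{p-2}=(1+\frac32x^2)^{p-2}$. Also $b\le6/5$, because
$4x^3-1.56x+0.44>0$ for $x\ge0$. Hence
$\int_0^1(1+\frac32x^2)b^3x\dd x\le5/6$, and H\"older's inequality bounds the
second integral by $D^{3-p}(5/6)^{p-2}=B^{p/3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of part \textup{(a)}]
We prove \eqref{eq:goal}. If $s\le2/5$, insert the pair from
Lemma~\ref{lem:upper} into Lemma~\ref{lem:lower}. By Lemma~\ref{lem:means} the
kernel increases strictly at every point, so $C(\hp)<C(p)$.

If $s\ge2/5$, Lemmas~\ref{lem:upper2} and~\ref{lem:lower2} give
\[
 3\log\frac{C(p)}{C(\hp)}\ge\log\frac{27\pi\kappa}{64}-\log B
 -(1-s)\log\frac{(4-s)(5-2s)}{1-s^2}.
\]
Bound the last logarithm using $\log v\le\log\frac{56}3-1+\frac3{56}v$. The
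right side is then at least
\[
 \Delta(s)=\log\frac{27\pi\kappa}{64}-\log B
 -(1-s)\Bigl(\log\frac{56}3-1\Bigr)
 -\frac3{56}\Bigl(2s-15+\frac{35}{1+s}\Bigr).
\]
On each of $[2/5,1/2]$ and $(1/2,1)$, the first three terms are affine and the
fourth is concave. So it suffices to check the endpoints. At $s=1/2$ we use
the smaller value $\kappa=1$. The four signed terms, with errors below
$10^{-4}$, are as follows:
\[
\begin{array}{c|rrrr|c}
 s&\text{first}&\text{second}&\text{third}&\text{fourth}&\Delta\\ \hline
 2/5&0.4640&1.2770&-1.1560&-0.5786&>0.005\\
 1/2&0.2817&1.2077&-0.9634&-0.5000&>0.025\\
 1&0.0817&0.1823&0&-0.2411&>0.022
\end{array}
\]
Thus $\Delta>0$ throughout, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of parts \textup{(b)} and \textup{(c)}]
Write $u=A+U$ with $A\in\T$ and $U\in\Sc$. The fields $A$ and $\Gamma(U)$ are
pointwise orthogonal, and so are their curls. Since $p^*\ge2\ge p$,
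Minkowski's inequality in $L^{p^*/2}$ and its reverse in $L^{p/2}$ give
\begin{align*}
 \|\Gamma(u)\|_{p^*}^2&\le\|A+\Gamma(U)\|_{p^*}^2
 \le\|A\|_{p^*}^2+\|\Gamma(U)\|_{p^*}^2\\
 &\le(S_p^{\T})^{-2/p}\|\curl A\|_p^2+(S_p^{\Sc})^{-2/p}\|\curl U\|_p^2\\
 &\le\min\{S_p^{\T},S_p^{\Sc}\}^{-2/p}\|\curl u\|_p^2 .
\end{align*}
This proves the formula for $S_p^{\Oc}$. Let $u$ be a gauge-minimal extremal.
If $p\ne3/2$, part (a) forces the component with the larger constant to be
curl-free. So $u=\Gamma(A)=A$ for $p>3/2$, and $u=\Gamma(U)$ for $p<3/2$. This
proves (b).

Let $p=3/2$ and suppose that both curls are nonzero. Then $A$ and $\Gamma(U)$
are extremals, and equality in Minkowski's inequality makes $|A|$ and
$|\Gamma(U)|$ proportional. By (F4) this fails near the axis. So $u$ lies in
one class, and (F4) identifies it.

Let $p=2$ and $\phi=\rho^{-1/2}\psi$. Since $\diver\mathbf e=-1$, formula
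\eqref{eq:reduction} gives
\[
 \|A(\psi)\|_6^6=2\pi\int\phi^6\dd V,\qquad
 \|\curl A(\psi)\|_2^2
 =2\pi\int\bigl(|\nabla_{\Hh}\phi|^2+\tfrac34\phi^2\bigr)\dd V .
\]
If $\phi$ is a minimizer, so is $|\phi|$, and the strong maximum principle
shows that $\phi$ has one sign. Hence $\phi$ is a multiple of a positive
solution of \eqref{eq:MS}, which is $\phi_2$ up to a change of centre. Changes
of centre correspond to dilations and axial translations of $A_2$. The case
$p=6/5$ follows from (b) and (F2), because $\mathfrak D_2$ is the curl.
\end{proof}

\section{A gradient inequality near separated profiles}\label{sec:loj}

From now on $p=3/2$, and gradients and integrals of scalar functions are
hyperbolic. The space $X=W^{1,3/2}(\Hh^2)$, with norm
$\|f\|=\|\nabla f\|_{3/2}$, embeds in $L^2\cap L^3$, and the embedding is
locally compact. Put
\[
 \A f=-\diver(|\nabla f|^{-1/2}\nabla f),\qquad
 J(f)=\tfrac23\|f\|^{3/2}-\tfrac13\|f\|_3^3,\qquad m_*=\|\psi_*\|_3^3 .
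\]
By (F3) and (F4), $\|f\|^3\ge m_*\|f\|_3^3$ on $X$, and
$J(a\psi_*)\le m_*/3$ for all $a>0$. On bounded subsets of $X$ we have the
standard convexity estimate
\begin{equation}\label{eq:convex}
 \mathcal D(h,f):=\tfrac23\|h\|^{3/2}-\tfrac23\|f\|^{3/2}
 -\langle\A f,h-f\rangle\ge c\|h-f\|^2 .
\end{equation}

\subsection{The second variation}

Let $Z$ be the span of $\psi_*$, $\psi_*'\cos\varphi$ and
$\psi_*'\sin\varphi$, and put
\[
 \mathcal E(h)=\int|\psi_*'|^{-1/2}
 \Bigl(\frac12h_t^2+\frac{h_\varphi^2}{\sinh^2t}\Bigr)\dd V .
\]
The radial part of the next proof is an oscillation argument in the style of
Kwong \cite{Kw}. Its test function comes from dilating the variable
$(e^{2t}-1)/2$ used in \cite[Section~3]{M}.

\begin{lemma}\label{lem:nondeg}
Let $h\in X\setminus\{0\}$ be orthogonal to $Z$ in $L^2(\psi_*\dd V)$. Then
$\mathcal E(h)>2\int\psi_*h^2\dd V$.
\end{lemma}

\begin{proof}
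We may assume $\mathcal E(h)<\infty$. The function $w=\sqrt{-\psi_*'}$
satisfies $w'+w\coth t=\psi_*^2$ and $w(0)=0$. So $a=\sinh t/(2w)$ is
continuous and positive on $[0,\infty)$, and $a\asymp e^{2t}$. On the angular
mode $j$, the difference of the two sides is a positive multiple of
\[
 \mathcal Q_j(h)=\int_0^\infty\Bigl(a\,h'^2+\frac{2aj^2}{\sinh^2t}h^2
 -2\psi_*h^2\sinh t\Bigr)\dd t .
\]
By Hardy's inequality each Fourier coefficient lies in
$Y=H^1((0,\infty),e^{2t}\dd t)$. Write $Lh=-(ah')'/\sinh t-2\psi_*h$. The
equation for $w$ and its derivative give
\begin{equation}\label{eq:L}
\begin{gathered}
 L\psi_*=-\tfrac32\psi_*^2,\qquad L(w^2)=-\frac w{\sinh^2t},\\
 L\bigl((1-e^{-2t})w^2\bigr)=-3e^{-2t}\psi_*^2 .
\end{gathered}
\end{equation}

Let $j\ge1$. Then $\int_0^1h^2t^{-2}\dd t<\infty$, so $h$ can be approximated
in the form norm by functions with compact support in $(0,\infty)$. The second
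identity in \eqref{eq:L} yields
\[
 \mathcal Q_j(h)\ge\int_0^\infty\Bigl(aw^4\bigl((h/w^2)'\bigr)^2
 +\frac{2a(j^2-1)}{\sinh^2t}h^2\Bigr)\dd t .
\]
For $h\ne0$ this is positive, unless $j=1$ and $h$ is a multiple of
$\psi_*'$. Orthogonality excludes that case.

Let $j=0$ and $Y_0=\{h\in Y:\int\psi_*^2h\sinh t\dd t=0\}$. Minimality of
$\psi_*$ gives $\mathcal Q_0(h)\ge0$ for $h\in Y_0$ with
$h'\in C_c^\infty(0,\infty)$, and by density on all of $Y_0$. Suppose that
$\mathcal Q_0(h)=0$ with $0\ne h\in Y_0$. Then $h'(0)=0$ and $Lh$ is a
multiple of $\psi_*^2$. Testing with $\psi_*$ shows that $Lh=0$.

Since $h\in Y_0$, it changes sign at some $t_0$. It has no other zero.
Otherwise $\mathcal Q_0$ would vanish on the span of its restrictions to the
first two nodal intervals. A nonzero element of that span lies in $Y_0$, so it
would solve the same differential equation while vanishing for large $t$,
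which is impossible. Finally, testing $Lh=0$ with the third function in
\eqref{eq:L} and using $h\in Y_0$ gives
\[
 \int_0^\infty(e^{-2t}-e^{-2t_0})\psi_*^2h\sinh t\dd t=0 .
\]
The integrand is nonzero and has one sign, a contradiction.
\end{proof}

\subsection{Separated profiles}

Let $\Theta_x$ be an isometry taking $O$ to $x$, and put
$\psi_x=\psi_*\circ\Theta_x^{-1}$. We say that $(f_k)$ \emph{splits into $N$
profiles} if $\|f_k-\sum_{i=1}^N\psi_{x_k^i}\|\to0$ for some points $x_k^i$
whose mutual distances tend to infinity. The compactness step in the next
proof is modelled on the one used by Figalli and Zhang \cite{FZ} for the
Euclidean Sobolev inequality.

\begin{proposition}\label{prop:loj}
If $(f_k)$ splits into $N\ge1$ profiles, then along a subsequence
\[
 J(f_k)-\tfrac13Nm_*\le C\|J'(f_k)\|_{X^*}^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the comparison function.} Let $W_k=\sum_i\psi_{x_k^i}$.
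Consider the functions $\Psi=\max_ia_i\psi_{y_i}$ with $a_i\in[\frac12,2]$ and
$y_i$ within distance $1$ of $x_k^i$. The $i$th term is the largest on a ball
about $x_k^i$ whose radius tends to infinity. So, uniformly in the parameters,
$\Psi-\sum_ia_i\psi_{y_i}$ and
$\min\{a_j\psi_{y_j},\max_{i<j}a_i\psi_{y_i}\}$ tend to zero in $X$. Now
$J\ge0$ near zero, and
\[
 J(\max\{f,g\})+J(\min\{f,g\})=J(f)+J(g).
\]
Hence $J(\Psi)\le Nm_*/3$ for large $k$.

Let $\Psi_k$ minimize $\int W_k(f_k-\Psi)^2$ in this family. The minimum tends
to zero, so $a_i\to1$ and $\operatorname{dist}(y_i,x_k^i)\to0$. Thus
$r_k=f_k-\Psi_k\to0$ in $X$. If $r_k=0$ infinitely often, we are done.
Otherwise put $\delta_k=\mathcal D(\Psi_k,f_k)\ge c\|r_k\|^2>0$.

\emph{Step 2: we have $\limsup\delta_k^{-1}\int\Psi_kr_k^2<1$.} Suppose not.
The functions $h_k=\delta_k^{-1/2}r_k$ are bounded in $X$. Along a
subsequence, $h_k\circ\Theta_{x_k^i}\rightharpoonup h^i$ for each $i$. Since
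$\Psi_k$ is uniformly small far from the centres, local compactness gives
\begin{equation}\label{eq:mass}
 \sum_i\int\psi_*(h^i)^2=\lim\int\Psi_kh_k^2\ge1 .
\end{equation}

Given $\xi\in Z$, change $(a_i,y_i)$ by $O(\delta_k^{1/2})$ so that $\Psi_k$
becomes $\Psi_k+\delta_k^{1/2}\xi_k$ with $\xi_k\circ\Theta_{x_k^i}\to\xi$ in
$L^2$. Minimality gives $2\int W_kh_k\xi_k\le\int W_k\xi_k^2$. In the limit,
$2\int\psi_*h^i\xi\le\int\psi_*\xi^2$ for all $\xi\in Z$. So $h^i$ is
orthogonal to $Z$.

Next fix a compact set $\Omega\subset\Hh^2\setminus\{O\}$ and compose all
functions with $\Theta_{x_k^i}$. On $\Omega$, $\nabla\Psi_k$ converges
uniformly to $\nabla\psi_*\ne0$. Let
$\Omega_k=\Omega\cap\{|\nabla r_k|\le\delta_k^{1/4}\}$. By Chebyshev's
inequality $|\Omega\setminus\Omega_k|\to0$, so
$\mathbf 1_{\Omega_k}\nabla h_k\rightharpoonup\nabla h^i$ in
$L^{3/2}(\Omega)$. The integrand of $\delta_k^{-1}\mathcal D(\Psi_k,f_k)$ is
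nonnegative everywhere. By Taylor's formula, on $\Omega_k$ it is
$\frac12+o(1)$ times the integrand of $\mathcal E(h_k)$. Weak lower
semicontinuity, followed by exhaustion in $\Omega$, gives
$\sum_i\mathcal E(h^i)\le2$. Together with \eqref{eq:mass}, this contradicts
Lemma~\ref{lem:nondeg}.

\emph{Step 3: conclusion.} Taylor's formula for the cubic term and Step 2
give, for large $k$,
\[
 J(\Psi_k)-J(f_k)+\langle J'(f_k),r_k\rangle
 \ge\delta_k-\int\Psi_kr_k^2-\|r_k\|_3^3\ge c\|r_k\|^2 .
\]
By Step 1, $J(f_k)-Nm_*/3\le\|J'(f_k)\|_{X^*}\|r_k\|-c\|r_k\|^2$. Maximizing
the right side over $\|r_k\|$ proves the claim.
\end{proof}

The splitting itself comes from the concentration--compactness method of
Lions \cite{Li}.

\begin{lemma}\label{lem:split}
Let $(f_k)$ be bounded in $X$, with $J'(f_k)\to0$ and $\|f_k\|_3^3\to m>0$.
Suppose that all $f_k\ge0$, or that $m<2m_*$. Then a subsequence of $(f_k)$ or
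of $(-f_k)$ splits into $N\ge1$ profiles, and $m=Nm_*$.
\end{lemma}

\begin{proof}
Suppose that $f_k\circ\Theta_{x_k}\rightharpoonup f$. Test the equation
$J'(f_k\circ\Theta_{x_k})=o(1)$ with a cutoff times $f_k\circ\Theta_{x_k}-f$.
Local compactness and strict monotonicity of $\A$ give local strong
convergence of the gradients. Hence $\A f=|f|f$. Testing with $f^\pm$ shows
that a sign-changing solution has $\|f\|_3^3\ge2m_*$. So under either
hypothesis, $f=0$ or $f=\pm\psi_y$ by (F3).

A covering by unit balls with bounded overlap gives
\[
 \|h\|_3^3\le C\|h\|^{3/2}\sup_x\|h\|_{L^3(B(x,1))}^{3/2}.
\]
Subtract from $f_k$ the profiles already found. If the remainder does not tend
to zero in $L^3$, this inequality produces another profile, whose centres
diverge from the previous ones. Each profile carries mass $m_*$, so the
process stops. All profiles have the same sign, since there is only one when
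$m<2m_*$. After a change of sign, $f_k-W_k\to0$ in $L^3$, where
$W_k=\sum_i\psi_{x_k^i}$. In particular $m=Nm_*$. Since $J'(W_k)\to0$, we get
$\langle\A f_k-\A W_k,f_k-W_k\rangle\to0$. Then \eqref{eq:convex} gives
convergence in $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:iteration}}\label{sec:iter}

We combine Proposition~\ref{prop:loj} with a descent estimate, in the usual
\L ojasiewicz manner. See \cite{BJP} for the exclusion of several bumps in
semilinear parabolic equations, and \cite{Zh} for iterative methods.

\begin{proof}
\emph{The scalar iteration.} Since $I$ is odd, in the one-signed case we may
assume $\psi\ge0$. By \cite[Lemma~6.1]{M}, $I$ interchanges $\T$ and $\Sc$,
and $q_n=Q(u_n)$ is nonincreasing. The definition of $I$ gives
\begin{equation}\label{eq:rec}
 \curl v_{n+1}=q_{n+1}^{2/3}|v_n|v_n .
\end{equation}
Let $f_k$ be the positive multiple of the profile of $u_{2k}$ for which
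$\|f_k\|^{3/2}=\|f_k\|_3^3=:m_k$. Then $q_{2k}=\sqrt{2\pi m_k}$,
$J(f_k)=m_k/3$, and $m_k$ decreases to some $m\ge m_*$. By \eqref{eq:rec} and
\cite[Proposition~4.2]{M},
\[
 f_{k+1}=\tau_kg_k,\qquad \A g_k=|f_k|f_k,\qquad \tau_k>0 .
\]
If $f_k\ge0$, testing with $g_k^-$ shows that $f_{k+1}\ge0$. If
$Q(u_0)<\sqrt2\,S_{3/2}^{\T}$, then $m<2m_*$.

\emph{Descent.} The numbers $e_k=\|g_k\|^{3/2}=\int|f_k|f_kg_k$ are bounded.
By \eqref{eq:convex},
\[
 e_k-m_k=3\mathcal D(f_k,g_k)\ge c\|f_k-g_k\|^2 .
\]
H\"older's inequality gives $\|g_k\|_3^3\ge e_k^3/m_k^2$. Hence
$m_{k+1}=e_k^2/\|g_k\|_3^3\le m_k^2/e_k$, and so
$m_k-m_{k+1}\ge c\|f_k-g_k\|^2$. Moreover,
\[
 \tau_k^{3/2}=\frac{e_k}{\|g_k\|_3^3}=1+O(\|f_k-g_k\|),\qquad
 J'(f_{k+1})=\tau_k^{1/2}|f_k|f_k-\tau_k^2|g_k|g_k .
\]
It follows that
\begin{equation}\label{eq:descent}
 \|f_{k+1}-f_k\|^2+\|J'(f_{k+1})\|_{X^*}^2\le C(m_k-m_{k+1}).
\end{equation}

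\emph{Geometric convergence.} By \eqref{eq:descent}, $J'(f_k)\to0$. There is
$C$ such that $m_k-m\le C\|J'(f_k)\|_{X^*}^2$ for all large $k$. Otherwise
some subsequence would satisfy $m_{k_j}-m>j\|J'(f_{k_j})\|_{X^*}^2$, which
contradicts Lemma~\ref{lem:split} and Proposition~\ref{prop:loj}. With
\eqref{eq:descent} we obtain
\[
 m_{k+1}-m\le C(m_k-m_{k+1})\qquad\text{for large }k .
\]
So $m_k-m$ decays geometrically. By \eqref{eq:descent}, $(f_k)$ converges
geometrically in $X$ to a nonzero critical point of $J$. As in
Lemma~\ref{lem:split}, the limit is $\sigma\psi_x$ for some sign $\sigma$ and
some $x=(1/\lambda,z_0)$. Thus $m=m_*$.

This proves the assertions about $Q(u_n)$ and $v_{2k}$. By \eqref{eq:rec},
\[
 \curl v_{2k+1}=q_{2k+1}^{2/3}|v_{2k}|v_{2k},\qquad
 v_{2k+1}=q_{2k+2}^{-1/3}\,\mathfrak D_{3/2}(v_{2k+2}).
\]
The map $v\mapsto|v|v$ is Lipschitz from bounded subsets of $L^3$ to
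$L^{3/2}$, and its inverse is $\frac12$-H\"older. So the odd iterates also
converge geometrically. Their limit is the positive multiple of
$\sigma T_{\lambda,z_0}U_*$ with unit $L^3$ norm.

\emph{Optimality of $\sqrt2$.} Take $\psi=\psi_{(1,R)}-\psi_{(1,-R)}$. As
$R\to\infty$, $Q(A(\psi))\to\sqrt2\,S_{3/2}^{\T}$. This profile is odd in $z$.
By uniqueness of $g_k$, so is every $f_k$. Hence $(f_k)$ cannot converge to a
nonzero function of one sign.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} suggests that the minimizers of $S_p$ are, up to gauge
and rigid motions, toroidal for $p>3/2$ and poloidal for $p<3/2$. This would
be the counterpart of \cite[Conjecture~9.1]{M} away from the conformal
exponent. We prove neither statement here. Two questions remain even within
the axisymmetric class.

\begin{question}[Mixed fields]
Does Theorem~\ref{thm:main}(b) hold for all $1<p<3$? Outside $[6/5,2]$, one of
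the two Minkowski inequalities used in its proof fails.
\end{question}

\begin{question}[Uniqueness]
Is the toroidal extremal unique, up to factors, dilations and axial
translations, for every $p$? For $p=3/2$ and $p=2$ the proofs rely on
invariance under hyperbolic rotations, which is not available at other
exponents.
\end{question}

\end{document}
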